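\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\de{\partial}
\def\e{\varepsilon}
\def\LL{\mathcal{L}_{\varepsilon}}
\def\X{\mathcal{X}^{1,2}(\Omega)}
\def\B{\mathcal{B}}
\newcommand{\Pb}[1]{\textup{\eqref{eq:P}}$_{#1}$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp range of multiplicity]{The sharp range of multiplicity for mixed local-nonlocal singular critical problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mixed local-nonlocal operators, singular nonlinearity, critical exponent, uniqueness}

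\begin{abstract}
The Dirichlet problem for $-\Delta u+\e(-\Delta)^su=\lambda u^{-\gamma}+u^{2^*-1}$, $0<\gamma<1$, has a positive solution exactly when $\lambda\le\Lambda_\e$. We prove that a second solution below the compactness level exists precisely for $\lambda$ in a nonempty interval $(\lambda^\sharp_\e,\Lambda_\e)$. If $n<6-4s$, then $\lambda_\e^\sharp=0$. If $n\ge 6-4s$, then $\lambda_\e^\sharp$ is comparable to an explicit power $\e^\kappa$, and in star-shaped domains the solution is unique for $\lambda\le c\,\e^\kappa$. In such domains, global multiplicity therefore holds if and only if $n<6-4s$.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge3$, and let $\Omega\subset\R^n$ be a bounded connected open set with smooth boundary. This paper is concerned with the number of solutions of
\begin{equation}\tag{$\mathrm{P}_\e$}\label{eq:P}
\left\{\begin{array}{rl}
\LL u=\lambda u^{-\gamma}+u^{2^*-1}&\text{in }\Omega,\\
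u>0&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega,
\end{array}\right.
\end{equation}
where $\lambda>0$, $\gamma\in(0,1)$, $2^*=\frac{2n}{n-2}$ and
\[
\LL=-\Delta+\e(-\Delta)^s,\qquad s\in(0,1),\quad \e\in(0,1].
\]
We write \Pb{\lambda} when the value of the parameter matters. Any other upper bound on $\e$ would do, with constants depending on it.

For $\e=0$, Haitao \cite{Haitao} proved \emph{global multiplicity}: there are two solutions for every $\lambda$ below the extremal value (see also \cite{HSS}). For $\e>0$ the question is whether this survives the loss of scale invariance. The following is known.
\begin{itemize}
\item In \cite{Garain}, Garain found two solutions for small $\lambda$ when the power is subcritical.
\item In \cite{BV}, Biagi and Vecchi proved that \Pb{\lambda} is solvable exactly for $\lambda\in(0,\Lambda_\e]$, for some $\Lambda_\e\in(0,\infty)$. They obtained a second solution when $\e$ and $\lambda$ are both small, and global multiplicity when $n=3$ and $s<1/2$. Related concave and Choquard problems are treated in \cite{BV2,BBD1,AGS}.
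\item In \cite{DP}, Dhanya and Pramanik proved global multiplicity for a class of quasilinear mixed operators. For \eqref{eq:P}, their critical result again requires $n=3$ and $s<1/2$. They point out that the approach with small $\e$ leaves a range of $\lambda$ below $\Lambda_\e$ unresolved.
\end{itemize}

For $0<\lambda\le\Lambda_\e$ there is a minimal solution $u_\lambda$ (Proposition \ref{prop:minimal}). Any other solution $u$ will be called a \emph{second solution}. We say that it has \emph{low energy} if
\[
I_\lambda(u)<I_\lambda(u_\lambda)+\tfrac1nS_n^{n/2},
\]
where $I_\lambda$ is the energy \eqref{eq:I} and $S_n$ is the best Sobolev constant. When $n\ge6-4s$ we set
\[
\kappa:=\frac{(1+\gamma)(n-2)}{2(n-4+2s)}.
\]

\begin{theorem}\label{thm:main}
For every $\e\in(0,1]$ there is $\lambda^\sharp_\e\in[0,\Lambda_\e)$ with the following properties.
\begin{itemize}
\item[a)] Problem \Pb{\lambda} has a second solution of low energy if and only if $\lambda^\sharp_\e<\lambda<\Lambda_\e$. For $\lambda=\Lambda_\e$ it has exactly one solution.
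\item[b)] If $n<6-4s$, then $\lambda^\sharp_\e=0$.
\item[c)] If $n\ge6-4s$, then $c\,\e^\kappa\le\lambda_\e^\sharp\le C\e^\kappa$, where $c,C>0$ depend only on $n,s,\gamma$ and $\Omega$.
\end{itemize}
\end{theorem}

Thus, for all $n$, $s$ and $\e$, there are two solutions on an interval which reaches $\Lambda_\e$. Assertion b) gives global multiplicity for $n=3$, $s<\frac34$, for $n=4$, $s<\frac12$, and for $n=5$, $s<\frac14$. The next theorem shows that the obstruction in c) is not a defect of the variational method.

\begin{theorem}\label{thm:main2}
Let $n\ge6-4s$, and let $\Omega$ be star-shaped. There is $c>0$, depending only on $n,s,\gamma$ and $\Omega$, such that \Pb{\lambda} has exactly one weak solution whenever $\e\in(0,1]$ and $0<\lambda\le c\,\e^\kappa$.
\end{theorem}

No bound on the energy is assumed here, and the exponent $\kappa$ is optimal by Theorem \ref{thm:main}. The two theorems give a dichotomy.

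\begin{corollary}\label{cor:iff}
Let $\Omega$ be star-shaped and $\e\in(0,1]$. Then \Pb{\lambda} has at least two weak solutions for every $\lambda\in(0,\Lambda_\e)$ if and only if $n<6-4s$.
\end{corollary}

The geometric hypothesis cannot be dropped, since global multiplicity always holds in an annulus (Proposition \ref{prop:annulus}).

Theorem \ref{thm:main2} also corrects \cite[Theorem 1.2]{BV}, which asserts multiplicity on a whole rectangle $0<\e<\e_0$, $0<\lambda<\lambda_\star$. In the proof given there, $\lambda$ is fixed before $\e_0$ is chosen \cite[Lemma 5.1]{BV}. For $n\ge6-4s$ the resulting dependence of $\e_0$ on $\lambda$ cannot be removed: the uniform statement fails in a ball, and the right condition is $\e\le c\lambda^{1/\kappa}$.

We do not determine the number of solutions in the window $c\,\e^\kappa<\lambda\le\lambda^\sharp_\e$, whose endpoints have bounded ratio. For the linear perturbation $\lambda u$ in dimension five, Khachnaoui \cite{Kh} has computed the analogous variational threshold as $\e\to0$, and has found solutions of higher energy below it. This suggests that second solutions may exist in part of the window.

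\medskip
Let us describe the proofs. The second solution is a mountain pass above $u_\lambda$, in the tradition of \cite{BN,Tar,Haitao}. The interval structure comes from the fact that the height of the pass is monotone in $\lambda$ (Lemma \ref{lem:monotone}). A bubble of width $\delta$ placed on $u_\lambda$ gains energy of order $\delta^{(n-2)/2}$, and for $n>4-2s$ it costs $\e\delta^{2-2s}$. Comparisons of this kind are known from \cite{BDVV,AGS}, and the number $6-4s$ also occurs in \cite{BBD2} for superlinear perturbations.

The main new point is Lemma \ref{lem:key}. It shows, without any blow-up analysis, that for $n\ge 6-4s$ and small $\lambda$ \emph{every} second solution costs at least as much fractional energy as a bubble of the same mass. We combine it with the Sobolev inequality with remainder of Brezis and Lieb \cite{BL85} to get c), and with a Pohozaev identity to get Theorem \ref{thm:main2}. The idea of using the Pohozaev boundary term to control the mass goes back to the three-dimensional result of Brezis and Nirenberg \cite{BN}. Uniformity in $\e$ comes from the Green function estimates of Chen, Kim, Song and Vondra\v{c}ek \cite{CKSV}.

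\medskip
Section \ref{sec:prel} fixes the setting. Section \ref{sec:aux} treats the minimal solution, the key estimate and the Pohozaev identity. Theorems \ref{thm:main} and \ref{thm:main2} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Preliminaries}\label{sec:prel}

Throughout the paper we use the notation
\begin{gather*}
p:=2^*-1,\qquad f_\lambda(t):=\lambda t^{-\gamma}+t^p,\qquad d(x):=\mathrm{dist}(x,\de\Omega),\\
\mu:=\lambda^{\frac1{1+\gamma}},\qquad \alpha:=\frac{4(1-s)}{n-2}.
\end{gather*}
The function $f_\lambda$ is strictly convex on $(0,\infty)$. The condition $n\ge6-4s$ means $\alpha\le1$, and in this case $\kappa=(1+\gamma)/(2-\alpha)$.

Positive constants $c,C$ depend only on $n,s,\gamma,\Omega$. Primed constants $c',C'$ may also depend on $\e$, $\lambda$ and the solutions under consideration. Integrals are over $\Omega$ unless stated otherwise.

\medskip
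\noindent\textbf{i) The space $\X$.} This is $H^1_0(\Omega)$, with functions extended by zero. As in \cite{BV}, we normalize the fractional Laplacian so that it is associated with the form
\[
\langle u,v\rangle_s:=\iint_{\R^{2n}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy,\qquad [u]_s^2:=\langle u,u\rangle_s.
\]
Its symbol is $a_0|\xi|^{2s}$, with $a_0=a_0(n,s)>0$. On $H^1(\R^n)$ we set
\[
\B(u,v):=\int_{\R^n}\nabla u\cdot\nabla v+\e\langle u,v\rangle_s,\qquad\rho(u)^2:=\B(u,u).
\]
On $\X$ we have $\|\nabla u\|_2\le\rho(u)\le C\|\nabla u\|_2$, and Hardy's inequality $\|u/d\|_2\le C\rho(u)$. Since $\int d^{-\gamma}|u|\le C\|u/d\|_2^\gamma\|u\|_2^{1-\gamma}$, the embedding of $\X$ into $L^1(\Omega,d^{-\gamma}dx)$ is compact.

If $u,v\ge0$ and $uv=0$ a.e., then
\begin{equation}\label{eq:disjoint}
\B(u,v)=-2\e\iint_{\R^{2n}}\frac{u(x)v(y)}{|x-y|^{n+2s}}\,dx\,dy\le0.
\end{equation}
Hence $\B(u,u_+)\ge\rho(u_+)^2$, which gives the weak comparison principle. Likewise $\rho(|u|)\le\rho(u)$ and $\rho(u_+)^2+\rho(u_-)^2\le\rho(u)^2$. Applying \eqref{eq:disjoint} to $(u-v)_\pm$, we get, for all $u,v$,
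\begin{equation}\label{eq:submod}
\rho(u\vee v)^2+\rho(u\wedge v)^2\le\rho(u)^2+\rho(v)^2,
\end{equation}
where $\vee$ and $\wedge$ denote maximum and minimum.

\medskip
\noindent\textbf{ii) The Green function.} By \cite[Theorem 1.1]{CKSV}, the Green function $G$ of $\LL$ in $\Omega$ satisfies, uniformly in $\e\in(0,1]$,
\begin{equation}\label{eq:green}
c\le \frac{G(x,y)}{|x-y|^{2-n}\min\{1,\,d(x)d(y)|x-y|^{-2}\}}\le C.
\end{equation}
It is symmetric. If $h\ge0$ defines a bounded functional on $\X$, then the solution in $\X$ of $\LL u=h$ is $Gh:=\int G(\cdot,y)h(y)\,dy$.

\begin{lemma}\label{lem:green}
Let $h\ge0$ and $\beta\in[0,1)$. Then
\begin{itemize}
\item[a)] $Gh\ge c\,d\int hd$;
\item[b)] $G(d^{-\beta})\le C_\beta\, d$ and $\int d^{-\beta}\,Gh\le C_\beta\int hd$;
\item[c)] $|\{Gh>t\}|\le C(\|h\|_1/t)^{n/(n-2)}$ for all $t>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\Omega$ is bounded, \eqref{eq:green} gives $G(x,y)\ge c\,d(x)d(y)$, which is a). Using $d(y)\le d(x)+|x-y|$, we also get
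\[
G(x,y)\le\frac{C\,d(x)}{|x-y|^{n-1}}\min\Big\{1,\frac{d(y)}{|x-y|}\Big\}\le\frac{C\,d(x)\,d(y)^\beta}{|x-y|^{n-1+\beta}}.
\]
This proves the first part of b), and the second follows by symmetry. Assertion c) is the weak-type estimate for the Newtonian potential.
\end{proof}

\noindent\textbf{iii) Weak solutions.}
\begin{definition}
A \emph{weak solution} of \Pb{\lambda} is a function $u\in\X$ such that $u>0$ a.e.\ in $\Omega$, $u^{-\gamma}\in L^1_{\rm loc}(\Omega)$ and $\B(u,\varphi)=\int f_\lambda(u)\varphi$ for all $\varphi\in C_0^\infty(\Omega)$. Subsolutions and supersolutions are defined by the corresponding inequalities for $\varphi\ge0$.
\end{definition}

We take two standard facts from \cite[Remark 2.3 and Theorem 3.8]{BV}: every weak solution is bounded, and its equation can be tested with every $\varphi\in\X$. The energy is
\begin{equation}\label{eq:I}
I_\lambda(u):=\frac12\rho(u)^2-\frac{\lambda}{1-\gamma}\int|u|^{1-\gamma}-\frac1{p+1}\int|u|^{p+1},
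\end{equation}
and $\Lambda_\e$ is the supremum of those $\lambda$ for which a weak solution exists.

Fix $c_0>0$, independent of $\e$, such that $c_0^{1+\gamma}(G1)^\gamma\le1$, and put $\underline u_\lambda:=c_0\mu\,G1$. Then $\LL\underline u_\lambda=c_0\mu\le\lambda\underline u_\lambda^{-\gamma}$, so $\underline u_\lambda$ is a subsolution. If $u$ is a weak solution, testing with $(\underline u_\lambda-u)_+$ gives
\[
\rho((\underline u_\lambda-u)_+)^2\le\lambda\int(\underline u_\lambda^{-\gamma}-u^{-\gamma})(\underline u_\lambda-u)_+\le0.
\]
Thus $u\ge\underline u_\lambda$, and so $f_\lambda(u)\le C'd^{-\gamma}$. By Lemma \ref{lem:green},
\begin{equation}\label{eq:bounds}
c\mu d\le\underline u_\lambda\le u\le C'd\qquad\text{for every weak solution $u$}.
\end{equation}

\begin{lemma}\label{lem:subsuper}
Let $w_1,w_2\in\X$ be a subsolution and a supersolution of \Pb{\lambda}, with $c'd\le w_1\le w_2\le C'd$. Then the minimum of $I_\lambda$ over $\{w\in\X:w_1\le w\le w_2\}$ is attained at a weak solution.
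\end{lemma}
\begin{proof}
Let $\tilde f(x,t):=f_\lambda(w_1(x)\vee(t\wedge w_2(x)))$, so that $0\le\tilde f\le C'd^{-\gamma}$. The functional $\frac12\rho(w)^2-\int\int_0^{w}\tilde f(x,t)\,dt\,dx$ is $C^1$, coercive and weakly lower semicontinuous on $\X$. Let $w$ be a minimizer. Testing with $(w-w_2)_+$ and $(w_1-w)_+$ shows that $w_1\le w\le w_2$, so $w$ is a weak solution. Between $w_1$ and $w_2$ the functional differs from $I_\lambda$ by a constant.
\end{proof}

\section{Some auxiliary results}\label{sec:aux}

\noindent\textbf{i) The minimal solution.} The arguments of this part are the classical ones for convex nonlinearities \cite{CR}; the existence of minimal solutions is also proved in \cite{DP}.

\begin{lemma}\label{lem:lambda0}
There is $\lambda_0>0$, independent of $\e$, such that $\lambda_0<\Lambda_\e\le C$ and, for $\lambda\le\lambda_0$, problem \Pb{\lambda} has a weak solution $u\le C\mu d$.
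\end{lemma}
\begin{proof}
Let $\overline u:=A\mu\,G(d^{-\gamma})$. By Lemma \ref{lem:green}, $cA\mu d\le\overline u\le CA\mu d$. Hence
\[
\LL\overline u=A\mu d^{-\gamma},\qquad f_\lambda(\overline u)\le C(A^{-\gamma}+A^p\mu^{p-1})\,\mu d^{-\gamma}.
\]
Taking first $A$ large and then $\mu$ small, we obtain a supersolution above $\underline u_\lambda$, and Lemma \ref{lem:subsuper} applies.

The first Dirichlet eigenvalue of $\LL$ is at most $C$. Testing \Pb{\lambda} with a nonnegative first eigenfunction gives $\inf_{t>0}f_\lambda(t)/t\le C$, that is, $\lambda\le C$.
\end{proof}

For a weak solution $u$ of \Pb{\lambda} we define
\[
Q_u(\varphi,\psi):=\B(\varphi,\psi)-\int f_\lambda'(u)\varphi\psi,\qquad \sigma(u):=\min_{\|\varphi\|_2=1}Q_u(\varphi,\varphi).
\]
By \eqref{eq:bounds} we have $-C'd^{-2}\le f'_\lambda(u)\le C'$. Therefore $Q_u$ is bounded on $\X$, the minimum is attained at some eigenfunction $\phi_u\ge0$, and $Q_u$ is coercive if $\sigma(u)>0$.

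\begin{lemma}\label{lem:stable}
Let $u$ be a weak solution of \Pb{\lambda}.
\begin{itemize}
\item[a)] If $\sigma(u)\ge0$, then $u\le U$ for every weak solution $U$ of \Pb{\lambda'} with $\lambda'\ge\lambda$.
\item[b)] If $u\le U$ for some weak solution $U$ of \Pb{\lambda'} with $\lambda'>\lambda$, then $\sigma(u)>0$.
\item[c)] If $\sigma(u)=0$, then $u$ is the only weak solution of \Pb{\lambda}.
\item[d)] If $\sigma(u)>0$, then $\lambda<\Lambda_\e$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U$ solve \Pb{\lambda'} with $\lambda'\ge\lambda$, and let $v:=U-u$. Then
\[
Q_u(v,\varphi)=\int R\varphi,\qquad R:=f_{\lambda'}(U)-f_\lambda(u)-f'_\lambda(u)v\ge0.
\]
Moreover $R>0$ wherever $v\neq0$, and $R>0$ everywhere if $\lambda'>\lambda$.

a) By \eqref{eq:disjoint}, $0\le Q_u(v_-,v_-)\le-\int Rv_-$. Hence $v_-=0$.

b) We have $\sigma(u)\int v\phi_u=\int R\phi_u>0$ and $v\ge0$.

c) Take $\lambda'=\lambda$. Then $v\ge0$ by a), and $\int R\phi_u=0$, so $v\phi_u=0$ a.e. Therefore $\B(v,\phi_u)=Q_u(v,\phi_u)=0$, and \eqref{eq:disjoint} forces $v=0$.

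d) Let $\psi\in\X$ solve $Q_u(\psi,\varphi)=\int u^{-\gamma}\varphi$ for all $\varphi$. Testing with $\psi_-$ gives $\psi\ge0$. Then $\LL\psi\le C'(\psi+d^{-\gamma})$, so $\psi\le C'(G\psi+d)$. Since $G(x,y)\le C|x-y|^{2-n}$, finitely many iterations show that $\psi$ is bounded. Hence $\psi\le C'd\le C'u$. By Taylor's formula, for small $t>0$,
\begin{align*}
\LL(u+t\psi)&=f_\lambda(u)+tf'_\lambda(u)\psi+tu^{-\gamma}\\
&\ge f_\lambda(u+t\psi)+(t-C't^2)u^{-\gamma}\ge f_{\lambda+t/2}(u+t\psi).
\end{align*}
Since $u$ is a subsolution of \Pb{\lambda+t/2}, this problem is solvable by Lemma \ref{lem:subsuper}.
\end{proof}

\begin{proposition}\label{prop:minimal}
For $0<\lambda\le\Lambda_\e$, problem \Pb{\lambda} has a minimal weak solution $u_\lambda$. Moreover:
\begin{itemize}
\item[a)] $\sigma(u_\lambda)>0$ if $\lambda<\Lambda_\e$, while $\sigma(u_{\Lambda_\e})=0$;
\item[b)] $u_\lambda$ is nondecreasing in $\lambda$, and $u_\lambda\uparrow u_{\lambda_1}$ a.e.\ as $\lambda\uparrow\lambda_1\le\Lambda_\e$;
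\item[c)] if $\lambda<\lambda'<\Lambda_\e$ and $u_\lambda\le w\le u_{\lambda'}$, $w\in\X$, then $I_\lambda(u_\lambda)\le I_\lambda(w)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\lambda<\Lambda_\e$, and let $U$ solve \Pb{\lambda'} for some $\lambda'>\lambda$. Lemma \ref{lem:subsuper} gives a solution $u_\lambda$ between $\underline u_\lambda$ and $U$. By Lemma \ref{lem:stable}\,b) and a), $\sigma(u_\lambda)>0$, the solution $u_\lambda$ is minimal, and it is monotone in $\lambda$. For the same reason, any solution of \Pb{\lambda} lying below $u_{\lambda'}$ equals $u_\lambda$. Together with Lemma \ref{lem:subsuper}, this proves c).

The inequality $Q_{u_\lambda}(u_\lambda,u_\lambda)\ge0$ reads $(p-1)\int u_\lambda^{p+1}\le(1+\gamma)\lambda\int u_\lambda^{1-\gamma}$. Testing the equation with $u_\lambda$, we deduce $\rho(u_\lambda)\le C$. So, as $\lambda\uparrow\lambda_1\le\Lambda_\e$, the functions $u_\lambda$ increase to some $w$, and converge to it weakly in $\X$. By \eqref{eq:bounds} and dominated convergence, $w$ solves \Pb{\lambda_1} and $\sigma(w)\ge0$. Hence $w$ is minimal. If $\lambda_1=\Lambda_\e$, then $\sigma(w)=0$ by Lemma \ref{lem:stable}\,d).
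\end{proof}

\noindent\textbf{ii) The fractional energy of a second solution.} By Lemma \ref{lem:lambda0} and \eqref{eq:bounds},
\begin{equation}\label{eq:small}
c\mu d\le u_\lambda\le C\mu d\qquad\text{for }\lambda\le\lambda_0.
\end{equation}
We shall decrease $\lambda_0$ when needed, always independently of $\e$.

\begin{lemma}\label{lem:key}
Let $n\ge6-4s$ and $\lambda\le\lambda_0$. Let $u=u_\lambda+v$ be a second solution, and set $m:=\int v^pd>0$. Then
\begin{itemize}
\item[a)] $u\ge c\,m\,d$, and $\int vd^{-\beta}\le C_\beta\,m$ for every $\beta\in[0,1)$;
\item[b)] $[v]_s^2\ge c\,m^\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
a) We have $0\le v\le u$, so $u\ge G(v^p)\ge c\,m\,d$. Since the singular term is decreasing, $\LL v\le u^p-u_\lambda^p\le C(v^p+\mu^{p-1}v)$. Hence
\begin{equation}\label{eq:vG}
v\le C\,G(v^p+\mu^{p-1}v).
\end{equation}
Lemma \ref{lem:green}\,b) gives $\int vd^{-\beta}\le C_\beta(m+\mu^{p-1}\int v)$. For $\beta=0$ and $\lambda_0$ small we can absorb the last term, getting $\int v\le Cm$. The general case follows.

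\smallskip
b) We split the proof into three steps.

\textsc{Step 1.} We claim that
\begin{equation}\label{eq:morrey}
\fint_{B_r(x)}v\le C_1r^{-\frac{n-2}2}\qquad\text{for }x\in\Omega,\ 0<r\le d(x)/2.
\end{equation}
By \eqref{eq:green}, $G\ge cr^{2-n}$ on $B_r(x)\times B_r(x)$. From $u\ge G(u^p)$ and Jensen's inequality we get
\[
\fint_{B_r(x)}u\ge cr^2\Big(\fint_{B_r(x)}u\Big)^p.
\]
Since $2/(p-1)=(n-2)/2$ and $v\le u$, this proves the claim.

\textsc{Step 2.} Let $q:=2+\frac{4s}{n-2}=p+1-\alpha$. We claim that
\begin{equation}\label{eq:refined}
\int v^q\le C[v]_s^2.
\end{equation}
This is a refined Sobolev inequality of the type in \cite{PP}, and we prove it by Hedberg's method \cite{Hedberg}. Put
\[
D(x)^2:=\int_{\R^n}\frac{|v(x)-v(y)|^2}{|x-y|^{n+2s}}\,dy.
\]
Given $x$ with $v(x)>0$, define $r$ by $v(x)=2C_1r^{-(n-2)/2}$. If $r\le d(x)/2$, then \eqref{eq:morrey} yields
\[
\frac{v(x)}2\le\fint_{B_r(x)}|v(x)-v(y)|\,dy\le Cr^sD(x).
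\]
If $r>d(x)/2$, we use that $v$ vanishes outside $\Omega$:
\[
D(x)^2\ge v(x)^2\int_{\R^n\setminus\Omega}\frac{dy}{|x-y|^{n+2s}}\ge c\,v(x)^2d(x)^{-2s}\ge c\,v(x)^2r^{-2s}.
\]
In both cases $v(x)^q=Cv(x)^2r^{-2s}\le CD(x)^2$. Integration gives \eqref{eq:refined}.

\textsc{Step 3.} Let $M:=\int v^p\ge cm$. By a), $\|v^p+\mu^{p-1}v\|_1\le CM$. Hence \eqref{eq:vG} and Lemma \ref{lem:green}\,c) give $|\{v>\tau\}|\le C(M/\tau)^{n/(n-2)}$. Since $p-\frac n{n-2}=\frac2{n-2}$,
\[
\int_{\{v\le t\}}v^p\le p\int_0^t\tau^{p-1}|\{v>\tau\}|\,d\tau\le CM(Mt)^{\frac2{n-2}}.
\]
Choose $t=c/M$ so that the right-hand side equals $M/2$. The assumption $n\ge6-4s$ says exactly that $q-p=1-\alpha\ge0$. Therefore
\[
\int v^q\ge t^{q-p}\int_{\{v>t\}}v^p\ge c\,M^{\alpha-1}M\ge c\,m^\alpha.
\]
Together with \eqref{eq:refined}, this proves b).
\end{proof}

We record the form in which the lemma will be used. In its setting,
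\begin{equation}\label{eq:closing}
\e[v]_s^2\le C\mu m\ \text{ and }\ m\le C\mu\qquad\Longrightarrow\qquad\lambda\ge c\,\e^\kappa.
\end{equation}
Indeed, b) and the first inequality give $\e\le C\mu m^{1-\alpha}$. Since $\alpha\le1$, the second one then gives $\e\le C\mu^{2-\alpha}=C\lambda^{1/\kappa}$.

\medskip
\noindent\textbf{iii) The Pohozaev identity.} For locally Lipschitz nonlinearities the identity is due to Biswas \cite{Biswas}. Our nonlinearity is singular, and we also need a pointwise bound on $(-\Delta)^su$ which is uniform in $\e$. We therefore give a direct proof.

\begin{lemma}\label{lem:reg}
Let $u=Gh$ with $0\le h\le Kd^{-\gamma}$, and let $\beta:=\max\{s,\gamma\}$. Then
\[
(-\Delta)^su\in L^1(\R^n),\qquad|(-\Delta)^su|\le CKd^{-\beta}\quad\text{a.e.\ in }\Omega.
\]
\end{lemma}
\begin{proof}
We may assume $K=1$, so that $0\le u\le Cd$. We extend $h$ by zero.

\textsc{Step 1.} We show that $\omega:=h-\LL u$ is a nonnegative measure on $\R^n$. Let $0\le\varphi\in C_0^\infty(\R^n)$ and $j\ge1$. Write $\varphi=(\varphi\wedge ju)+z$, with $z:=(\varphi-ju)_+$. Since $\varphi\wedge ju\in\X$, we have $\B(u,\varphi\wedge ju)\le\int h\varphi$. Moreover
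\[
j\,\B(u,z)=\B(\varphi,z)-\B(\varphi-ju,z)\le\rho(\varphi)\rho(z)-\rho(z)^2\le\tfrac14\rho(\varphi)^2.
\]
Letting $j\to\infty$, we get $\B(u,\varphi)\le\int h\varphi$, as claimed. The equation gives $\omega(\Omega)=0$.

\textsc{Step 2.} We show that, for $x\in\Omega$ and $r\ge d(x)/2$,
\begin{equation}\label{eq:growth}
(h+\omega)(B_r(x))\le C\min\{r,1\}^{n-1}.
\end{equation}
For $h$ this follows from $\int_{\Omega\cap B_r(x)}d^{-\gamma}\le C\min\{r,1\}^{n-\gamma}$. Let $\varphi$ be a rescaled cut-off function, equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$. Then
\begin{gather*}
\omega(B_r(x))\le\int h\varphi+\int u|\LL\varphi|,\\
|\LL\varphi(y)|\le Cr^{-2}\mathbf 1_{B_{2r}(x)}(y)+\frac{Cr^n}{(r+|y-x|)^{n+2s}}.
\end{gather*}
If $r\ge1$, this gives $\omega(B_r(x))\le C$. If $r\le1$, we use $u(y)\le C(r+|y-x|)$ to get
\[
\int u|\LL\varphi|\le Cr^{n-1}\Big(1+\int_\Omega|y-x|^{2-2s-n}\,dy\Big)\le Cr^{n-1}.
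\]
This proves \eqref{eq:growth}. In particular $\omega$ is finite.

\textsc{Step 3.} Taking Fourier transforms in $\LL u=h-\omega$, we find
\[
(-\Delta)^su=k*(h-\omega),\qquad\widehat k(\xi)=\frac{a_0}{|\xi|^{2-2s}+a_0\e}.
\]
Here $k=a_0\int_0^\infty e^{-a_0\e t}H_t\,dt$, where $H_t\ge0$ is the heat kernel with symbol $e^{-t|\xi|^{2-2s}}$. Hence $k\in L^1(\R^n)$, and $0\le k(x)\le C|x|^{2-2s-n}$ by comparison with the Riesz kernel $\int_0^\infty H_t\,dt$. Thus $(-\Delta)^su\in L^1(\R^n)$.

For $x\in\Omega$, the ball $B_{d(x)/2}(x)$ contributes at most $Cd(x)^{-\gamma}$ to $k*(h+\omega)(x)$. By \eqref{eq:growth}, its complement contributes at most
\[
C\int_{d(x)/2}^\infty\min\{r,1\}^{n-1}r^{1-2s-n}\,dr\le Cd(x)^{-s}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:poho}
Every weak solution $u$ of \Pb{\lambda} belongs to $C^1(\overline\Omega)$ and satisfies
\begin{equation}\label{eq:poho}
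(1-s)\e[u]_s^2+\frac12\int_{\de\Omega}(\de_\nu u)^2\,x\cdot\nu
=\Big(\frac n{1-\gamma}-\frac{n-2}2\Big)\lambda\int u^{1-\gamma},
\end{equation}
where $\nu$ is the outer unit normal.
\end{proposition}
\begin{proof}
By \eqref{eq:bounds} and Lemma \ref{lem:reg}, we have $-\Delta u=\tilde h$ in $\Omega$, where $\tilde h:=f_\lambda(u)-\e(-\Delta)^su$ satisfies $|\tilde h|\le C'd^{-\beta}$ with $\beta<1$. Let $u_j\in H^1_0(\Omega)$ solve $-\Delta u_j=\tilde h\mathbf 1_{\{d>1/j\}}$. Then $u_j\in W^{2,r}(\Omega)$ for all $r<\infty$. The Green function $G_0$ of $-\Delta$ satisfies \cite[Theorem 3.3]{GW}
\[
|\nabla_xG_0(x,y)|\le\frac{C}{|x-y|^{n-1}}\min\Big\{1,\frac{d(y)}{|x-y|}\Big\}\le\frac{C\,d(y)^\beta}{|x-y|^{n-1+\beta}}.
\]
Hence $u_j\to u$ in $C^1(\overline\Omega)$. Passing to the limit in the classical Rellich identity for $u_j$, we obtain
\[
\int\tilde h\;x\cdot\nabla u=\frac{2-n}2\int|\nabla u|^2-\frac12\int_{\de\Omega}(\de_\nu u)^2\,x\cdot\nu.
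\]
Next,
\[
\int(-\Delta)^su\;x\cdot\nabla u=\frac{2s-n}2[u]_s^2.
\]
For $\varphi\in C_0^\infty(\R^n)$ in place of $u$, with the integral over $\R^n$, this follows by differentiating $[\varphi(t\,\cdot)]_s^2=t^{2s-n}[\varphi]_s^2$ at $t=1$. It extends to $u$ by mollification, because $(-\Delta)^su\in L^1(\R^n)$ and $u$ is Lipschitz with compact support. Finally,
\[
\int f_\lambda(u)\,x\cdot\nabla u=-\frac{n\lambda}{1-\gamma}\int u^{1-\gamma}-\frac{n-2}2\int u^{p+1}.
\]
These three identities and $\rho(u)^2=\int f_\lambda(u)u$ give \eqref{eq:poho}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

\noindent\textbf{1) The mountain pass level.} For $0<\lambda\le\Lambda_\e$ we define
\begin{gather*}
g_\lambda(x,t):=f_\lambda(u_\lambda(x)+t_+)-f_\lambda(u_\lambda(x)),\\
J_\lambda(v):=\frac12\rho(v)^2-\int\!\!\int_0^{v(x)}g_\lambda(x,t)\,dt\,dx.
\end{gather*}
For $t\ge0$ we have $g_\lambda=\Pi(u_\lambda,t)-N(u_\lambda,t)$, where
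\[
\Pi(a,t):=(a+t)^p-a^p,\qquad N(a,t):=\lambda\big(a^{-\gamma}-(a+t)^{-\gamma}\big).
\]
The function $\Pi$ increases with $a$, the function $N$ decreases with $a$, and
\begin{equation}\label{eq:elem}
\begin{gathered}
t^p+(p-1)at^{p-1}\mathbf 1_{\{t\ge a\}}\le\Pi(a,t)\le t^p+C(at^{p-1}+a^p),\\
0\le N(a,t)\le\lambda\min\{a^{-\gamma},a^{-1-\gamma}t\}.
\end{gathered}
\end{equation}
By \eqref{eq:bounds} and Hardy's inequality, $J_\lambda$ is of class $C^1$ on $\X$. Its critical points are nonnegative, as one sees by testing with $v_-$. Thus $v\ne0$ is a critical point if and only if $u_\lambda+v$ is a second solution.

If $v\ge0$, then $J_\lambda(v)=I_\lambda(u_\lambda+v)-I_\lambda(u_\lambda)$. If also $v\neq0$, then $J_\lambda(tv)\to-\infty$ as $t\to\infty$. By convexity, $g_\lambda(x,t)/t$ is nondecreasing in $t>0$, and therefore
\begin{equation}\label{eq:ray}
J_\lambda(v)=\max_{t\ge0}J_\lambda(tv)\ge0\qquad\text{for every critical point }v.
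\end{equation}
Let $\Gamma_\lambda$ be the set of continuous paths $\eta:[0,1]\to\X$ with $\eta(0)=0$ and $J_\lambda(\eta(1))<0$. We set
\[
\ell(\lambda):=\inf_{\eta\in\Gamma_\lambda}\max_{[0,1]}J_\lambda\circ\eta,\qquad\ell_*:=\tfrac1nS_n^{n/2}.
\]

\begin{lemma}\label{lem:MP}
Let $0<\lambda<\Lambda_\e$. Then $\ell(\lambda)>0$. If $\ell(\lambda)<\ell_*$, then $\ell(\lambda)$ is a critical value of $J_\lambda$.
\end{lemma}
\begin{proof}
Fix a small $\tau>0$. Distinguishing the cases $t\le u_\lambda$ and $t\ge u_\lambda$, we get
\[
g_\lambda(x,t)\le f'_\lambda(u_\lambda)t+C'\big(d^{-1-\gamma-\tau}t^{1+\tau}+t^p\big)\qquad(t\ge0).
\]
By the inequalities of H\"older, Hardy and Sobolev,
\[
\int d^{-1-\gamma-\tau}|v|^{2+\tau}\le\|v/d\|_2^{1+\gamma+\tau}\,\|v\|_{\frac{2(1-\gamma)}{1-\gamma-\tau}}^{1-\gamma}\le C'\rho(v)^{2+\tau}.
\]
Hence
\[
J_\lambda(v)\ge\tfrac12Q_{u_\lambda}(v_+,v_+)+\tfrac12\rho(v_-)^2-C'\big(\rho(v)^{2+\tau}+\rho(v)^{p+1}\big).
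\]
Since $Q_{u_\lambda}$ is coercive, $J_\lambda(v)\ge c'\rho(v)^2$ near $0$. So $\ell(\lambda)>0$, and the mountain pass theorem \cite{Willem} gives a Palais--Smale sequence $\{v_j\}$ at this level.

By \eqref{eq:elem}, $|g_\lambda(x,t)-t_+^p|\le C'(t_+^{p-1}+d^{-\gamma})$. Computing $J_\lambda(v_j)-\frac12J_\lambda'(v_j)v_j$, we find $\int(v_j)_+^{p+1}\le C'(1+\rho(v_j))$. The bound on $J_\lambda(v_j)$ then shows that $\{v_j\}$ is bounded. Along a subsequence, $v_j$ converges to a critical point $v$ weakly in $\X$, a.e., and strongly in $L^p$ and $L^1(d^{-\gamma}dx)$. The terms involving $g_\lambda-t_+^p$ therefore pass to the limit. With $z_j:=v_j-v$, the Brezis--Lieb lemma \cite{BL83} gives
\[
\rho(z_j)^2=\int(z_j)_+^{p+1}+o(1),\qquad\ell(\lambda)=J_\lambda(v)+\tfrac1n\rho(z_j)^2+o(1).
\]
By Sobolev's inequality, $\lim\rho(z_j)^2$ is either $0$ or at least $S_n^{n/2}$. If $\ell(\lambda)<\ell_*$, the second case is excluded by \eqref{eq:ray}.
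\end{proof}

\begin{lemma}\label{lem:monotone}
The function $\ell$ is nonincreasing on $(0,\Lambda_\e)$.
\end{lemma}
\begin{proof}
Let $\lambda<\lambda'<\Lambda_\e$. Given $v\in\X$, put $U:=u_\lambda+v_+$ and $Tv:=(U-u_{\lambda'})_+$. The map $T$ is continuous on $\X$, and $T0=0$. We have
\begin{align*}
J_{\lambda'}(Tv)&=I_{\lambda'}(U\vee u_{\lambda'})-I_{\lambda'}(u_{\lambda'})\\
&\le I_{\lambda'}(U)-I_{\lambda'}(U\wedge u_{\lambda'})&&\text{by \eqref{eq:submod}}\\
&\le I_\lambda(U)-I_\lambda(U\wedge u_{\lambda'})&&\text{since $\lambda<\lambda'$ and $U\ge U\wedge u_{\lambda'}$}\\
&\le I_\lambda(U)-I_\lambda(u_\lambda)&&\text{by Proposition \ref{prop:minimal}\,c).}
\end{align*}
The last expression equals $J_\lambda(v_+)\le J_\lambda(v)$. So $T$ maps $\Gamma_\lambda$ into $\Gamma_{\lambda'}$ without raising the maximum along the path.
\end{proof}

\begin{proposition}\label{prop:interval}
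The set $\mathcal A:=\{\lambda\in(0,\Lambda_\e):\ell(\lambda)<\ell_*\}$ is an interval $(\lambda^\sharp_\e,\Lambda_\e)$ with $0\le\lambda^\sharp_\e<\Lambda_\e$. For $\lambda<\Lambda_\e$, a second solution of low energy exists if and only if $\lambda\in\mathcal A$.
\end{proposition}
\begin{proof}
The second assertion follows from Lemma \ref{lem:MP} and \eqref{eq:ray}.

Let $\lambda_1\in\mathcal A\cup\{\Lambda_\e\}$. There is $v\ge0$, $v\ne0$, with $\sup_{t\ge0}J_{\lambda_1}(tv)<\ell_*$. If $\lambda_1\in\mathcal A$, take the critical point of Lemma \ref{lem:MP}. If $\lambda_1=\Lambda_\e$, take the eigenfunction $v=\phi_{u_{\lambda_1}}$; convexity and Proposition \ref{prop:minimal}\,a) give $J_{\lambda_1}(tv)\le\frac{t^2}2Q_{u_{\lambda_1}}(v,v)=0$.

Fix $t_1>0$ with $J_{\lambda_1}(t_1v)<0$. By Proposition \ref{prop:minimal}\,b) and dominated convergence, with majorant $C'(t^p+d^{-\gamma})$,
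\[
\sup_{0\le t\le t_1}|J_\lambda(tv)-J_{\lambda_1}(tv)|\le\int\!\!\int_0^{t_1v(x)}|g_\lambda-g_{\lambda_1}|\,dt\,dx\to0\qquad\text{as }\lambda\uparrow\lambda_1.
\]
So $\mathcal A$ contains all $\lambda<\lambda_1$ close to $\lambda_1$. Thus $\mathcal A$ is nonempty and has no least element, and Lemma \ref{lem:monotone} completes the proof.
\end{proof}

\noindent\textbf{2) The upper bound for $\lambda^\sharp_\e$.} After a translation, $B_{2R}(0)\Subset\Omega$ for some $R>0$. Fix $\chi\in C_0^\infty(B_{2R}(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_R(0)$. For small $\delta>0$, let
\[
b:=\delta^{\frac{n-2}2},\qquad U_\delta(x):=(n(n-2))^{\frac{n-2}4}\,\frac{b\,\chi(x)}{(\delta^2+|x|^2)^{\frac{n-2}2}}.
\]
By \cite[Lemma 1.1]{BN},
\begin{equation}\label{eq:BN}
\|\nabla U_\delta\|_2^2=S_n^{n/2}+O(b^2),\qquad\int U_\delta^{p+1}=S_n^{n/2}+O(b^2).
\end{equation}
The Hardy--Littlewood--Sobolev inequality gives $[U_\delta]_s\le C\|\nabla U_\delta\|_{2n/(n+2-2s)}$. Since $|\nabla U_\delta|\le Cb(\delta+|x|)^{1-n}$, it follows that
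\begin{equation}\label{eq:Us}
[U_\delta]_s^2\le\begin{cases}C\delta^{2-2s}=Cb^\alpha&\text{if }n>4-2s,\\ Cb^2|\log\delta|^2&\text{if }n\le4-2s.\end{cases}
\end{equation}

\begin{lemma}\label{lem:bubble}
There are $\vartheta,c_1>0$, depending only on $n,s,\gamma,\Omega$, with the following property. If $0<\lambda<\Lambda_\e$ and, for some $\delta>0$,
\[
b\le\vartheta\mu\qquad\text{and}\qquad\e[U_\delta]_s^2\le c_1\mu b,
\]
then $\ell(\lambda)<\ell_*$.
\end{lemma}
\begin{proof}
Recall that $\mu\le C$ by Lemma \ref{lem:lambda0}, so $\delta$ is small when $\vartheta$ is. On the support of $\chi$ we have $u_\lambda\ge a:=c\mu$, and hence $g_\lambda(x,t)\ge\Pi(a,t)-N(a,t)$. By \eqref{eq:elem},
\[
N(a,t)\le C\min\{\mu,t\}\le C\mu^{1-1/n}t^{1/n}.
\]
Since $U_\delta\le Cb|x|^{2-n}$, we have $\int U_\delta^{1+1/n}\le Cb^{1+1/n}$. Using also the lower bound for $\Pi$ in \eqref{eq:elem}, we obtain
\begin{align*}
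J_\lambda(tU_\delta)\le{}&\frac{t^2}2\rho(U_\delta)^2-\frac{t^{p+1}}{p+1}\int U_\delta^{p+1}\\
&+C\vartheta^{1/n}t^{1+1/n}\mu b-c\mu\int(t^pU_\delta^p-a^p)_+.
\end{align*}
By \eqref{eq:BN} there are constants $0<t_0<t_1$, independent of $\e$, $\lambda$, $\delta$ and of the small number $\vartheta$, such that $J_\lambda(tU_\delta)\le\ell_*/2$ for $t\notin[t_0,t_1]$.

Let $t\in[t_0,t_1]$. On $B_\delta(0)$ we have $tU_\delta\ge c/b$, and this exceeds $2a$ if $\vartheta$ is small. So the last integral is at least $c\,\delta^nb^{-p}=cb$. Since $b^2\le\vartheta\mu b$, \eqref{eq:BN} gives
\[
J_\lambda(tU_\delta)\le\ell_*+\big(C\vartheta+Cc_1+C\vartheta^{1/n}-c\big)\mu b.
\]
The bracket is negative if $\vartheta$ and $c_1$ are small.
\end{proof}

\noindent\textbf{3) The lower bound for $\lambda^\sharp_\e$.} We use the following consequence of the Sobolev inequality with remainder \cite{BL85}, whose remainder is the square of the weak $L^{n/(n-2)}$ norm:
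\begin{equation}\label{eq:BL}
\|\nabla v\|_2^2-S_n\|v\|_{p+1}^2\ge c\|v\|_1^2\qquad\text{for all }v\in H^1_0(\Omega).
\end{equation}

\begin{lemma}\label{lem:lower}
Let $n\ge6-4s$. If \Pb{\lambda} has a second solution of low energy, then $\lambda\ge c\,\e^\kappa$.
\end{lemma}
\begin{proof}
Since $\e\le1$, we may assume $\lambda\le\lambda_0$. Let $u=u_\lambda+v$ be the solution, and let $m$ be as in Lemma \ref{lem:key}.

We first check that $c\le\|v\|_{p+1}\le C$. Testing the equation of $v$ with $v$ gives $\rho(v)^2\le C\int(v^{p+1}+\mu^{p-1}v^2)$. For small $\lambda_0$ the last term can be absorbed, and Sobolev's inequality yields the lower bound. The upper bound follows from $v\le u$ and
\[
\frac1n\int u^{p+1}-\Big(\frac1{1-\gamma}-\frac12\Big)\lambda\int u^{1-\gamma}=I_\lambda(u)\le I_\lambda(u_\lambda)+\ell_*\le C.
\]

Now choose $t$ such that $\int(tv)^{p+1}=S_n^{n/2}$. Then $c\le t\le C$ and $S_n\|tv\|_{p+1}^2=S_n^{n/2}$. By \eqref{eq:ray} and \eqref{eq:elem},
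\begin{align*}
\ell_*>J_\lambda(tv)&\ge\frac{t^2}2\rho(v)^2-\frac{S_n^{n/2}}{p+1}-C\int(u_\lambda v^p+u_\lambda^pv)\\
&\ge\ell_*+\frac{t^2}2\Big(\|\nabla v\|_2^2-S_n\|v\|_{p+1}^2+\e[v]_s^2\Big)-C\mu m,
\end{align*}
where we used \eqref{eq:small} and Lemma \ref{lem:key}\,a) in the last step. Hence, by \eqref{eq:BL},
\[
\|v\|_1^2+\e[v]_s^2\le C\mu m.
\]
Lemma \ref{lem:key}\,a) also gives $cm\le\|u\|_1\le\|v\|_1+C\mu$. So $m^2\le C\mu m+C\mu^2$, that is, $m\le C\mu$. We conclude by \eqref{eq:closing}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
Assertion a) follows from Proposition \ref{prop:interval}, together with Proposition \ref{prop:minimal}\,a) and Lemma \ref{lem:stable}\,c) for $\lambda=\Lambda_\e$.

If $n<6-4s$, then $\alpha>1$, and \eqref{eq:Us} gives $[U_\delta]_s^2=o(b)$ as $\delta\to0$. So Lemma \ref{lem:bubble} applies to every $\lambda\in(0,\Lambda_\e)$. This proves b).

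If $n\ge6-4s$, then $n>4-2s$, and we take $b=\vartheta\mu$. By \eqref{eq:Us}, Lemma \ref{lem:bubble} applies as soon as $C\e\mu^\alpha\le\mu^2$, that is, for $C\e^\kappa\le\lambda<\Lambda_\e$. This gives the upper bound in c). The lower bound follows from Lemma \ref{lem:lower}.
\end{proof}

\section{Uniqueness in star-shaped domains}\label{sec:proof2}

\begin{proof}[Proof (of Theorem \ref{thm:main2})]
After a translation, $x\cdot\nu\ge0$ on $\de\Omega$. Let $\lambda\le\lambda_0$, and suppose that $u=u_\lambda+v$ is a second solution. It suffices to prove that $\lambda\ge c\,\e^\kappa$. Let $m$ be as in Lemma \ref{lem:key}, and set
\[
E:=\frac12\int_{\de\Omega}\big((\de_\nu u)^2-(\de_\nu u_\lambda)^2\big)\,x\cdot\nu.
\]
Subtracting the identities \eqref{eq:poho} for $u$ and $u_\lambda$, we obtain
\[
(1-s)\e[v]_s^2+E=C\lambda\int(u^{1-\gamma}-u_\lambda^{1-\gamma})-2(1-s)\e\langle u_\lambda,v\rangle_s.
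\]
By concavity, \eqref{eq:small} and Lemma \ref{lem:key}\,a),
\[
\lambda\int(u^{1-\gamma}-u_\lambda^{1-\gamma})\le\lambda\int u_\lambda^{-\gamma}v\le C\mu\int vd^{-\gamma}\le C\mu m.
\]
By \eqref{eq:small} we also have $f_\lambda(u_\lambda)\le C\mu d^{-\gamma}$. So Lemma \ref{lem:reg} applies to $u_\lambda$ with $K=C\mu$, and
\[
|\langle u_\lambda,v\rangle_s|=\Big|\int v\,(-\Delta)^su_\lambda\Big|\le C\mu\int vd^{-\beta}\le C\mu m.
\]
Therefore
\begin{equation}\label{eq:final}
(1-s)\e[v]_s^2+E\le C\mu m.
\end{equation}

Since $u\ge u_\lambda\ge0$, we have $|\de_\nu u|\ge|\de_\nu u_\lambda|$ on $\de\Omega$. Hence $E\ge0$, and \eqref{eq:final} gives $\e[v]_s^2\le C\mu m$.

Moreover, $|\de_\nu u|\ge cm$ by Lemma \ref{lem:key}\,a), and $|\de_\nu u_\lambda|\le C\mu$ by \eqref{eq:small}. Since $\int_{\de\Omega}x\cdot\nu=n|\Omega|$, we get $E\ge cm^2-C\mu^2$. So \eqref{eq:final} also gives $m\le C\mu$. The conclusion follows from \eqref{eq:closing}.
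\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:iff})]
If $n<6-4s$, apply Theorem \ref{thm:main}\,a) and b). If $n\ge6-4s$, apply Theorem \ref{thm:main2}.
\end{proof}

We close by showing that Theorem \ref{thm:main2} fails in general domains. The mechanism is the one observed by Kazdan and Warner \cite{KW}.

\begin{proposition}\label{prop:annulus}
Let $\Omega=\{R_1<|x|<R_2\}$, with $0<R_1<R_2$. For all $n\ge3$, $s\in(0,1)$, $\e\in(0,1]$ and $\lambda\in(0,\Lambda_\e)$, problem \Pb{\lambda} has at least two weak solutions.
\end{proposition}
\begin{proof}
The solution $u_\lambda$ is radial by minimality, so $J_\lambda$ is invariant under rotations. The radial subspace of $\X$ embeds compactly into $L^{p+1}(\Omega)$. Hence, if we repeat the proof of Lemma \ref{lem:MP} in this subspace, we get $\int(z_j)_+^{p+1}\to0$ at any level. This produces a nonzero critical point of the restriction of $J_\lambda$. By the principle of symmetric criticality \cite{Willem}, it is a critical point of $J_\lambda$.
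\end{proof}

\end{document}
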